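\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{\textsf{Inclusion-exclusion for valuations in curved spaces.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Groemer's extension theorem for continuous valuations on the compact convex subsets of any CAT(0) space, and of any Riemannian domain which carries a strictly convex function.
\end{abstract}

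\section{\textsf{Introduction.}}

Volume, surface area and the Euler characteristic have a simple property in common: they satisfy
\[
\varphi(K\cup L)=\varphi(K)+\varphi(L)-\varphi(K\cap L)
\]
whenever $K$, $L$ and $K\cup L$ are compact convex sets. A function with this property is called a \emph{valuation}. To compute with a valuation, or to extend it to sets which are not convex, one needs the corresponding formula for a union of many convex sets. This does not follow by induction, because the partial unions need not be convex.

In Euclidean space the formula was proved by Volland \cite{Volland} and by Perles and Sallee \cite{PS} for valuations on polytopes, and by Groemer \cite{Groemer} for continuous valuations on all compact convex sets. Groemer's theorem is one of the basic tools of the subject \cite[Chapter 6]{Schneider}. These proofs cut convex sets by hyperplanes, so they carry over to the other spaces of constant curvature.

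Once the curvature varies, hyperplanes usually disappear. Complex hyperbolic space of complex dimension at least two has a rich theory of smooth valuations \cite{BFS}, but it has no totally geodesic real hypersurface. Neither does a generic Riemannian manifold of dimension at least three \cite{LP,MW}. In such a space no convex body can be cut into two convex bodies with disjoint interiors. To our knowledge, it has not been decided whether Groemer's theorem holds there, or even whether a valuation is determined by its values on small sets.

We answer both questions affirmatively.

\medskip

\noindent\textbf{Theorems \ref{th:additive}, \ref{th:riemann} and \ref{th:local}.}
\emph{Let $X$ be a CAT(0) space, or an open subset of a complete Riemannian manifold which carries a strictly convex function. Every continuous valuation $\varphi$ on the compact convex subsets of $X$ satisfies
\[
\varphi(K_1\cup\cdots\cup K_m)=\sum_i\varphi(K_i)-\sum_{i<j}\varphi(K_i\cap K_j)+\cdots
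\]
whenever the union is convex. Moreover, every valuation defined on the sufficiently small compact convex sets extends uniquely to all of them, and the extension preserves continuity.}

\medskip

In particular, Groemer's theorem holds near every point of every Riemannian manifold. Theorem \ref{th:additive} also applies to other families which cannot be cut by hyperplanes, such as the origin-symmetric convex bodies and the polynomially convex compact sets.

A separate, classical question asks whether continuity can be dropped in $\R^n$ \cite[Section 6.2]{Schneider}. We do not settle that question. We prove only a partial result on it, for three sets, in Theorem \ref{th:three}.

Section \ref{sec:prelim} introduces the families of convex sets that we consider. Section \ref{sec:val} reduces inclusion-exclusion to the existence of certain overlapping decompositions, which we call splittings. We construct splittings in Section \ref{sec:split} and deduce the theorems in Section \ref{sec:main}. Section \ref{sec:related} compares our results and methods with earlier ones.

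\section{\textsf{Preliminaries on convex sets.}}\label{sec:prelim}

Throughout, $X$ is a metrizable space. A \emph{convex family} is a collection $\K$ of compact subsets of $X$ which contains $\emptyset$ and contains the intersection of any two of its members. We work with two kinds of convex families. The first is defined by inequalities.

\begin{definition}
An \emph{additive class} is a set $\C$ of continuous functions $X\to\R$ which contains the constants and is closed under addition. We write $\K(\C)$ for the family of compact sets which are intersections of sets of the form $\{f\le 0\}$ with $f\in\C$.
\end{definition}

Notice that $K\cap\{f\le0\}\in\K(\C)$ whenever $K\in\K(\C)$ and $f\in\C$.

\begin{example}\label{ex:busemann}
A geodesic metric space is a \emph{Busemann space} if the function $s\mapsto d(x(s),y(s))$ is convex for any two constant speed geodesics $x,y:[0,1]\to X$. Every CAT(0) space has this property \cite[Proposition II.2.2]{BH}. Geodesics in a Busemann space are determined by their endpoints, and a set is \emph{convex} if it contains the geodesic between any two of its points.

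Let $\C$ consist of the continuous functions which are convex along geodesics. The distance to a nonempty compact convex set belongs to $\C$, as one sees by comparing a geodesic with the geodesic joining nearest points to its two ends. Therefore $\K(\C)$ is the family of all compact convex sets.
\end{example}

\begin{example}\label{ex:invariant}
Let a group $\Gamma$ act on a Busemann space by isometries, and let $\C$ consist of the $\Gamma$-invariant continuous convex functions. Then $\K(\C)$ is the family of $\Gamma$-invariant compact convex sets. The origin-symmetric compact convex subsets of $\R^n$ arise in this way.
\end{example}

\begin{example}\label{ex:psh}
If $\C$ consists of the continuous plurisubharmonic functions on $\mathbb{C}^n$, then $\K(\C)$ is the family of polynomially convex compact sets \cite[Theorem 4.3.4]{Hormander}.
\end{example}

In positive curvature the distance to a convex set need not be convex, so Riemannian manifolds require a separate treatment.

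\begin{definition}
Let $M$ be a complete connected Riemannian manifold. A set $C\subseteq M$ is \emph{convex} if any two of its points are joined by a unique minimizing geodesic of $M$, and this geodesic lies in $C$. For an open set $W\subseteq M$, let $\K(W)$ be the family of compact convex sets contained in $W$. We call $W$ \emph{admissible} if it carries a \emph{strictly convex function}, that is, a $C^2$ function with positive definite Hessian.
\end{definition}

\begin{example}
Hadamard manifolds and open hemispheres are admissible. So are the complete noncompact manifolds of positive sectional curvature \cite{GW}. Every point of every $M$ has an admissible neighborhood.
\end{example}

We say that a closed ball $B\subseteq M$ with center $p$ and radius $r>0$ is \emph{small} if
\begin{itemize}
\item $B$ is convex, and $d^2$ is smooth near $B\times B$;
\item the Hessian of $d(p,\cdot)^2$ is at least the metric tensor on $B$; and
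\item the curvature tensor satisfies $|R(u,v)v|\le\kappa|u||v|^2$ on $B$, for some $\kappa\geq 0$ with $16\kappa r^2<1$.
\end{itemize}
For each $p$, all balls of sufficiently small radius about $p$ are small. This follows from Whitehead's theorem on convex neighborhoods \cite[Theorem 5.14]{CE} and the fact that the Hessian of $d(p,\cdot)^2$ at $p$ is twice the metric tensor.

\section{\textsf{Valuations and splittings.}}\label{sec:val}

Fix a convex family $\K$ and an abelian group $G$. Given sets $K_1,\ldots,K_m$ and $I\subseteq[m]=\{1,\ldots,m\}$, we write $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=X$.

\begin{definition}
A function $\varphi:\K\to G$ is a \emph{valuation} if $\varphi(\emptyset)=0$ and $\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$ whenever $K,L,K\cup L\in\K$. It is \emph{fully additive} if, in addition,
\begin{equation}\label{eq:IE}
\varphi(K)=\sum_{\emptyset\ne I\subseteq[m]}(-1)^{|I|-1}\varphi(K_I)
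\end{equation}
whenever $K_1,\ldots,K_m$ and $K=K_1\cup\cdots\cup K_m$ belong to $\K$.
\end{definition}

When we speak of continuity, $G$ is a Hausdorff topological group. We call $\varphi$ \emph{continuous} if it is continuous in the Hausdorff metric on the nonempty members of $\K$. We call it \emph{$\sigma$-continuous} if $\varphi(L_n)\to\varphi(L)$ whenever a sequence $L_n\in\K$ decreases to $L\in\K$. Since the sets are compact, continuity implies $\sigma$-continuity.

\begin{example}
Let $X$ have three points, and let $\K$ consist of $\emptyset$, the three singletons, and $X$. Every function on $\K$ which vanishes at $\emptyset$ is a continuous valuation, but it need not satisfy \eqref{eq:IE}. So some hypothesis on $\K$ is necessary.
\end{example}

The following algebraic result explains the importance of \eqref{eq:IE}.

\begin{theorem}\label{th:groemer} \cite{Groemer}, \cite[Theorem 6.2.1]{Schneider}
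For a valuation $\varphi:\K\to G$, these conditions are equivalent:
\begin{enumerate}
\item $\varphi$ is fully additive.
\item $\varphi$ extends, necessarily uniquely, to a valuation on the finite unions of members of $\K$.
\item Every relation $\sum_i n_i\mathbf{1}_{K_i}=0$ among indicator functions, with $n_i\in\Z$ and $K_i\in\K$, implies $\sum_i n_i\varphi(K_i)=0$.
\end{enumerate}
\end{theorem}

We will verify \eqref{eq:IE} by repeatedly writing a convex set as a union of two convex sets. The two sets may overlap almost completely.

\begin{definition}
A \emph{splitting} of $K\in\K$ is a finite list of members of $\K$, called \emph{pieces}, obtained from the list $(K)$ by finitely many steps of the following kind: replace a piece $P$ by two sets $P',P''\in\K$ with $P=P'\cup P''$. A splitting \emph{refines} a collection of sets if each piece is contained in one of them.
\end{definition}

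\begin{lemma}\label{lem:vanish}
Fix a splitting of $K$, and let $\psi$ be a valuation on the members of $\K$ contained in $K$. If $\psi$ vanishes on every member of $\K$ contained in a piece, then $\psi=0$.
\end{lemma}

\begin{proof}
Suppose that $P=P'\cup P''$ and that $\psi$ vanishes on the members of $\K$ contained in $P'$ or in $P''$. For $L\in\K$ with $L\subseteq P$ we have
\[
\psi(L)=\psi(L\cap P')+\psi(L\cap P'')-\psi(L\cap P'\cap P'')=0.
\]
Now undo the steps of the splitting one at a time.
\end{proof}

Given a valuation $\varphi$ and a convex union $K=K_1\cup\cdots\cup K_m$ in $\K$, define the \emph{defect}
\begin{equation}\label{eq:defect}
D(L)=\sum_{I\subseteq[m]}(-1)^{|I|}\varphi(L\cap K_I)\qquad\text{for }L\in\K.
\end{equation}
Each summand is a valuation in $L$, so $D$ is a valuation. Equation \eqref{eq:IE} says that $D(K)=0$.

\begin{proposition}\label{prop:criterion}
If $K$ has a splitting which refines $\{K_1,\ldots,K_m\}$, then \eqref{eq:IE} holds for every valuation $\varphi$.
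\end{proposition}

\begin{proof}
If $L\subseteq K_i$, then the terms of \eqref{eq:defect} indexed by $I$ and $I\cup\{i\}$ cancel for each $I$ not containing $i$. Thus $D(L)=0$, and Lemma \ref{lem:vanish} gives $D(K)=0$.
\end{proof}

\section{\textsf{Two constructions of splittings.}}\label{sec:split}

Our first construction uses nothing but addition. It starts from the observation that if a sum of two numbers is nonpositive, then so is one of them.

\begin{lemma}\label{lem:sum}
Let $L\in\K(\C)$, and let $g_1,\ldots,g_m\in\C$ satisfy $g_1+\cdots+g_m\le0$ on $L$. Then $L$ has a splitting which refines the sets $\{g_i\le0\}$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. For $m>1$, write
\[
L=\bigl(L\cap\{g_1\le0\}\bigr)\cup\bigl(L\cap\{g_2+\cdots+g_m\le0\}\bigr).
\]
Both sets belong to $\K(\C)$, and the induction hypothesis applies to the second.
\end{proof}

\begin{theorem}\label{th:descent}
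Let $K\in\K(\C)$, and let $f_1,\ldots,f_m\in\C$ satisfy $\min_i f_i<0$ on $K$. Then $K$ has a splitting which refines the sets $\{f_i\le0\}$.
\end{theorem}

\begin{proof}
By compactness there is $\delta>0$ such that $\min_i f_i\le-m\delta$ on $K$. Call a set $L\in\K(\C)$ with $L\subseteq K$ \emph{unfinished} if it is contained in none of the sets $\{f_i\le0\}$. In that case the numbers $a_i(L)=\max_L f_i$ are all positive, and we put $a(L)=a_1(L)+\cdots+a_m(L)$.

Let $L$ be unfinished. At each point of $L$, the $m$ numbers $f_i-a_i(L)$ are nonpositive, and one of them is at most $-m\delta$. Hence the functions
\[
g_i=f_i-a_i(L)+\delta\in\C
\]
have nonpositive sum on $L$. By Lemma \ref{lem:sum}, we can split $L$ so that on each piece $P$ we have $f_j\le a_j(L)-\delta$ for some $j$. If $P$ is unfinished, then also $a_i(P)\le a_i(L)$ for all $i$, and so $a(P)\le a(L)-\delta$.

Starting from $K$, apply this operation to all unfinished pieces, and repeat. After $N$ rounds, each unfinished piece $P$ satisfies $0<a(P)\le a(K)-N\delta$. For large $N$ there are no such pieces.
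\end{proof}

Our second construction needs only one convex function, provided that it is strictly convex. We use it to remove thin caps from a convex set until nothing is left. This adapts Grauert's bump method from complex analysis \cite{Grauert}.

\begin{theorem}\label{th:cover}
Let $X$ be a Busemann space or an admissible open subset of a complete Riemannian manifold. Every open cover of a compact convex set $K\subseteq X$ is refined by a splitting of $K$ into compact convex sets.
\end{theorem}

\begin{proof}
Assume $K\neq\emptyset$. Choose closed balls $B_1,\ldots,B_m$, with centers $p_i$ and radii $r_i$, such that the corresponding open balls cover $K$ and each $K\cap B_i$ lies in a member of the given cover. If $X$ is a Busemann space, apply Theorem \ref{th:descent} to the functions $f_i=d(p_i,\cdot)-r_i$.

In the Riemannian case, take the balls to be small, and let $h$ be a strictly convex function on $X$. Choose smooth functions $\rho_j\ge0$, supported in $B_j$, whose sum is $1$ on $K$. For a sufficiently small $\epsilon>0$, the functions
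\[
h_j=h+\epsilon(\rho_1+\cdots+\rho_j),\qquad 0\le j\le m,
\]
have positive definite Hessian at every point of $K$. They are then convex along the geodesics in $K$, so the compact sets $L(j,t)=K\cap\{h_j\le t\}$ are convex. Since $h_j\ge h_{j-1}$, with equality outside $B_j$, we have
\[
L(j-1,t)=L(j,t)\cup\bigl(L(j-1,t)\cap B_j\bigr).
\]
Using this for $j=1,\ldots,m$, we split $L(0,t)$ into subsets of the balls and the single further piece $L(m,t)=L(0,t-\epsilon)$. Begin with $t=\max_K h$, so that $L(0,t)=K$, and iterate. After finitely many rounds the further piece is empty.
\end{proof}

Together with Proposition \ref{prop:criterion}, this gives a case of inclusion-exclusion in which no continuity is needed.

\begin{corollary}\label{cor:open}
Let $X$ be as in Theorem \ref{th:cover}, and let $K_1,\ldots,K_m\subseteq K$ be compact convex sets whose interiors relative to $K$ cover the compact convex set $K$. Then \eqref{eq:IE} holds for every valuation. \qed
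\end{corollary}

\section{\textsf{Continuous valuations are fully additive and local.}}\label{sec:main}

\subsection{\textsf{Additive classes.}}

\begin{theorem}\label{th:additive}
For any additive class $\C$, every $\sigma$-continuous valuation on $\K(\C)$ is fully additive. In particular, this holds for the compact convex subsets of a CAT(0) space, and for the families of Examples \ref{ex:busemann}, \ref{ex:invariant} and \ref{ex:psh}.
\end{theorem}

\begin{proof}
The maxima of finitely many functions in $\C$ form an additive class, and it defines the same convex family as $\C$. So we may assume that $\C$ is closed under finite maxima.

Let $K=K_1\cup\cdots\cup K_m$ in $\K(\C)$. The sets $\{f>0\}$, for $f\in\C$ with $f\le0$ on $K_i$, form an open cover of the separable metrizable space $K\setminus K_i$. Passing to a countable subcover, we find $f_{i,1},f_{i,2},\ldots\in\C$ with
\[
K_i=K\cap\bigcap_{k\ge1}\{f_{i,k}\le0\}.
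\]
Define
\[
F_{i,n}=\max_{k\le n}f_{i,k}-\frac1n\qquad\text{and}\qquad K_i^n=K\cap\{F_{i,n}\le0\}.
\]
Since $F_{i,n}<0$ on $K_i$, we have $\min_iF_{i,n}<0$ on $K$. Theorem \ref{th:descent} and Proposition \ref{prop:criterion} give
\[
\varphi(K)=\sum_{\emptyset\ne I\subseteq[m]}(-1)^{|I|-1}\varphi(K_I^n).
\]
For nonempty $I$ the sets $K_I^n$ decrease to $K_I$. Letting $n\to\infty$ proves \eqref{eq:IE}.
\end{proof}

\subsection{\textsf{Riemannian manifolds.}}

\begin{theorem}\label{th:riemann}
If $W$ is an admissible open subset of a complete Riemannian manifold, then every $\sigma$-continuous valuation on $\K(W)$ is fully additive.
\end{theorem}

We would like to thicken the sets $K_i$ and apply Corollary \ref{cor:open}. Tubes of constant radius do not work: on the round two-sphere, a thin tube around a geodesic segment is not convex. The following lemma corrects this, inside a small ball, by letting the radius vary concavely.

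\begin{lemma}\label{lem:thicken}
Let $B$ be a small ball and let $C\subseteq B$ be compact and convex. There are compact convex sets $C^t\subseteq B$, for $t>0$, which decrease to $C$ as $t\downarrow0$ and contain $C$ in their interiors relative to $B$.
\end{lemma}

\begin{proof}
Let $p$, $r$ and $\kappa$ be as in the definition of a small ball. For $x,y\in B$ put
\[
w(x,y)=4r^2-d(p,x)^2-d(p,y)^2,
\]
so that $2r^2\le w\le4r^2$, and define
\[
C^t=\{x\in B: d(x,y)\le t\,w(x,y)\text{ for some }y\in C\}.
\]
These sets are compact and increase with $t$. The set $C^t$ contains the points of $B$ within distance $2r^2t$ of $C$, and all its points are within distance $4r^2t$ of $C$. It remains to prove that $C^t$ is convex.

Let $x_0,x_1\in C^t$, with corresponding points $y_0,y_1\in C$. Let $x:[0,1]\to B$ and $y:[0,1]\to C$ be the minimizing geodesics from $x_0$ to $x_1$ and from $y_0$ to $y_1$, with speeds $a$ and $b$. Write $\ell(s)=d(x(s),y(s))$ and $w(s)=w(x(s),y(s))$. It suffices to show that $\ell/w\le t$ on $[0,1]$.

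Suppose instead that $\ell/w$ has maximum $\tau>t$, attained at $s_0$. Then $0<s_0<1$ and $a^2+b^2>0$. Since $\ell(s_0)>0$, the function $\ell$ is smooth near $s_0$. The function $\ell-\tau w$ has a maximum there, so
\begin{equation}\label{eq:max}
\ell''(s_0)-\tau w''(s_0)\le0.
\end{equation}

Let $c:[0,\ell_0]\to B$ be the unit speed minimizing geodesic from $x(s_0)$ to $y(s_0)$, where $\ell_0=\ell(s_0)\le2r$. The geodesics from $x(s)$ to $y(s)$ define a Jacobi field $J$ along $c$ with $|J(0)|=a$ and $|J(\ell_0)|=b$. Put $\mu=\max|J|$. The Jacobi equation gives $|J''|\le\kappa\mu$. Comparing $J$, in a parallel frame, with the linear interpolation of its end values, we get
\[
\mu\le\max(a,b)+\frac{\kappa\ell_0^2}{8}\,\mu\le\max(a,b)+\frac\mu2.
\]
Hence $\mu^2\le4(a^2+b^2)$. Since $x$ and $y$ are geodesics, the second variation formula has no boundary terms. Writing $J_\perp$ for the part of $J$ normal to $c$, it yields
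\[
\ell''(s_0)=\int_0^{\ell_0}\Bigl(|J_\perp'|^2-\langle R(J,c')c',J\rangle\Bigr)\ \ge\ -4\kappa\ell_0(a^2+b^2).
\]
We also have $\ell_0=\tau w(s_0)\le4r^2\tau$, and the Hessian bound on $B$ gives $w''\le-(a^2+b^2)$. Therefore
\[
\ell''(s_0)-\tau w''(s_0)\ge\tau\,(1-16\kappa r^2)(a^2+b^2)>0,
\]
contradicting \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:riemann}]
Let $K=K_1\cup\cdots\cup K_m$ in $\K(W)$, and let $D$ be the defect \eqref{eq:defect}. First consider a compact convex set $L\subseteq K$ which lies in a small ball $B$. Apply Lemma \ref{lem:thicken} to each $L\cap K_i$, and put
\[
L_i^n=L\cap(L\cap K_i)^{1/n}\in\K(W).
\]
The interiors of $L_1^n,\ldots,L_m^n$ relative to $L$ cover $L$. By Corollary \ref{cor:open},
\[
\varphi(L)=\sum_{\emptyset\ne I\subseteq[m]}(-1)^{|I|-1}\varphi(L_I^n).
\]
The sets $L_I^n$ decrease to $L\cap K_I$, so in the limit we obtain $D(L)=0$.

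By Theorem \ref{th:cover}, $K$ has a splitting each of whose pieces lies in a small ball. Lemma \ref{lem:vanish} now gives $D(K)=0$.
\end{proof}

Combining these results with Theorem \ref{th:groemer}, we obtain the extension theorem in its usual form.

\begin{corollary}
In the setting of Theorem \ref{th:additive} or Theorem \ref{th:riemann}, every $\sigma$-continuous valuation extends uniquely to a valuation on the finite unions of members of the convex family. It also induces a homomorphism on the group generated by their indicator functions. \qed
\end{corollary}

\subsection{\textsf{Small sets determine a valuation.}}

\begin{theorem}\label{th:local}
Let $X$ be as in Theorem \ref{th:cover}, let $\K$ be its family of compact convex sets, and let $\U$ be an open cover of $X$. Let $\K_\U$ consist of the members of $\K$ which lie in some member of $\U$. Then every valuation $\psi$ on $\K_\U$ extends uniquely to a valuation $\varphi$ on $\K$. If $\psi$ is $\sigma$-continuous or continuous, then so is $\varphi$.
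\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{th:cover} and Lemma \ref{lem:vanish}.

Call a closed ball with center $p$ \emph{good} if it is convex, it lies in a member of $\U$, and $d(p,\cdot)^2$ is convex on it. All balls of sufficiently small radius about a given point are good. For a list $\mathbf B=(B_1,\ldots,B_m)$ of good balls, the formula
\[
\varphi_{\mathbf B}(L)=\sum_{\emptyset\ne I\subseteq[m]}(-1)^{|I|-1}\psi(L\cap B_I)
\]
defines a valuation on $\K$. If $L\subseteq B_i$ for some $i$, then $\varphi_{\mathbf B}(L)=\psi(L)$, by the cancellation used in Proposition \ref{prop:criterion}.

Say that $\mathbf B$ \emph{surrounds} $K$ if the corresponding open balls cover $K$. If $\mathbf B$ and $\mathbf B'$ both surround $K$, then Theorem \ref{th:cover} gives a splitting of $K$ which refines the sets $B_i\cap B'_j$. By Lemma \ref{lem:vanish}, $\varphi_{\mathbf B}(K)=\varphi_{\mathbf B'}(K)$. Define $\varphi(K)$ to be this common value. A list which surrounds a set also surrounds its subsets, so $\varphi$ is a valuation. For the same reason $\varphi$ is $\sigma$-continuous if $\psi$ is. If $K\in\K_\U$, then we may apply Lemma \ref{lem:vanish} to $\varphi_{\mathbf B}-\psi$ and a splitting of $K$ which refines $\mathbf B$. This shows that $\varphi(K)=\psi(K)$.

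Finally, suppose that $\psi$ is continuous, and let $L_n\to L$ be a convergent sequence of nonempty members of $\K$. Choose $\mathbf B$ surrounding $L$, in such a way that its balls remain good when their radii are slightly increased. A sufficiently slight increase keeps the empty intersections $L\cap B_I$ empty, by compactness. After making it, each nonempty $L\cap B_I$ contains a point $z_I$ of the intersection $O_I$ of the corresponding open balls. For large $n$, the list $\mathbf B$ surrounds $L_n$, and $L_n\cap B_I$ is empty whenever $L\cap B_I$ is.

It remains to check that $L_n\cap B_I\to L\cap B_I$ when $L\cap B_I\neq\emptyset$. All these sets lie in the compact set $L\cup\bigcup_nL_n$, and any subsequential limit of points of $L_n\cap B_I$ lies in $L\cap B_I$. Conversely, let $x\in L\cap B_I$. By convexity of the squared distances, the geodesic from $z_I$ to $x$ lies in $L\cap O_I$, except possibly for its endpoint $x$. Thus $L\cap O_I$ is dense in $L\cap B_I$. Since $O_I$ is open, each point of $L\cap O_I$ is a limit of points of $L_n\cap B_I$. This proves the convergence, and hence $\varphi(L_n)\to\varphi(L)$.
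\end{proof}

\subsection{\textsf{Three sets without continuity.}}

We close with the partial Euclidean result mentioned in the introduction. Here a splitting comes from a topological hypothesis.

\begin{theorem}\label{th:three}
Let $K_1,K_2,K_3\subseteq\R^n$ be compact convex sets with convex union $K$ and intersection $\Delta$. If every component of $K\setminus\Delta$ is simply connected, then \eqref{eq:IE} holds for every valuation on the compact convex subsets of $\R^n$.
\end{theorem}

\begin{proof}
We may assume that each $K_i$ is nonempty. Let $d_i$ be the distance to $K_i$. On $K\setminus\Delta$, some $d_i$ is zero and some $d_i$ is positive. So $(d_1,d_2,d_3)/(d_1+d_2+d_3)$ maps $K\setminus\Delta$ to the boundary of the standard triangle. Identify this boundary with $\R/3\Z$, placing the $i$th vertex at $i$. As $K\setminus\Delta$ is locally path connected with simply connected components, the map lifts to a continuous function $\theta:K\setminus\Delta\to\R$.

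For $a\in\Z/6\Z$, let $V_a$ be the set of points where $\theta$ is at distance less than $1$ from an integer congruent to $a$ modulo $6$. These sets are open in $K$, and
\[
K\setminus K_i=V_i\cup V_{i+3},\qquad V_a\cap V_b=\emptyset\ \text{ if }\ b-a\notin\{0,\pm1\}.
\]
We claim that the compact set $L_a=K\setminus V_a$ is convex. Let $x\in V_a$, and let $i\equiv a\pmod 3$. Choose an open halfspace $H$ which contains $x$ and misses $K_i$. The connected set $H\cap K$ lies in the disjoint union of $V_a$ and $V_{a+3}$, so it lies in $V_a$. Thus $L_a$ is an intersection of $K$ with closed halfspaces, proving the claim.

For each pair $\{a,b\}$ with $b-a\notin\{0,\pm1\}$ we have $K=L_a\cup L_b$. Go through these pairs in turn, replacing every piece $P$ by $P\cap L_a$ and $P\cap L_b$. In the resulting splitting of $K$, the indices $a$ for which a given piece meets $V_a$ are pairwise adjacent in the $6$-cycle. There are therefore at most two of them. Hence the piece misses both $V_i$ and $V_{i+3}$ for some $i$, and so lies in $K_i$. Proposition \ref{prop:criterion} completes the proof.
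\end{proof}

\begin{corollary}
If $n\ge3$ and $\Delta$ is contained in the interior of $K$, then \eqref{eq:IE} holds for $K_1,K_2,K_3$ and every valuation.
\end{corollary}

\begin{proof}
If $\Delta=\emptyset$, then $K\setminus\Delta$ is convex. Otherwise, moving radially away from a point of $\Delta$ is a deformation retraction of $K\setminus\Delta$ onto the $(n-1)$-sphere $\partial K$.
\end{proof}

\section{\textsf{Related work.}}\label{sec:related}

The closest earlier result is Groemer's theorem \cite{Groemer}, \cite[Section 6.2]{Schneider}, whose Euclidean form is the case $X=\R^n$ of Theorems \ref{th:additive} and \ref{th:riemann}. Passing to smaller convex sets through the two-set identity, as in Proposition \ref{prop:criterion}, is the strategy of the classical proofs \cite{Groemer,PS,Volland}. Our contribution is the construction of splittings in the absence of hyperplanes.

Several other versions of the theorem are known. For the sphere and for convex cones, see Glasauer \cite{Glasauer} and the recent work of Wang and Wu \cite{WW} and Lotz \cite{Lotz}, where cuts by linear hyperplanes are available. Colesanti, Ludwig and Mussnig \cite{CLM} treat continuous valuations on convex functions by passing to epigraphs. McMullen \cite{McMullen} proves inclusion-exclusion for valuations on lattice polytopes. That family is not closed under intersection, and our results do not apply to it.

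Alesker \cite{Alesker} develops a theory of valuations on smooth manifolds, and shows that they form a sheaf. His valuations are finitely additive functions of differentiable polyhedra. Theorem \ref{th:local} is a counterpart of the sheaf property for functions which are defined only on geodesically convex sets and are assumed to satisfy only the two-set identity.

Our methods have precedents in other areas. The Riemannian half of Theorem \ref{th:cover} is the convex analogue of Grauert's method of pseudoconvex bumps \cite{Grauert}. Reducing a statement about finite covers to covers by two sets defined by inequalities is familiar from Tate's acyclicity theorem \cite{Tate}, where both $|f|\le1$ and $|f|\ge1$ are allowed. In Theorem \ref{th:descent} only upper bounds on the functions may be imposed. The approximation of locally convex sets in Riemannian manifolds was studied by Bangert \cite{Bangert}. Lemma \ref{lem:thicken} is a statement of that type, and we have included a direct proof of the form that we need.

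\end{document}
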